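\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\sldeux}{\mathrm{SL}_2}
\newcommand{\liedeux}{\mathrm{sl}_2}
\DeclareMathOperator{\tr}{Tr}
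\DeclareMathOperator{\ad}{Ad}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\bez}{Bez}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{Sym}

\title{Poincar\'e duality in the Kauffman skein module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At an isolated Zariski-dense character of a closed 3-manifold, the Kauffman skein module with parameter $t=-e^h$ has an expansion in powers of $h$. We show that the expansions of a manifold and of its mirror image are dual to each other. The duality is carried by a finite combination of links with coefficients rational in $t$, and at $t=-1$ it is given by the Reidemeister torsion. This yields, for every closed 3-manifold, exact quadratic relations between the perturbative expansions at different flat connections.
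\end{abstract}

\section{Introduction}

The Kauffman skein module $\cS(M)$ of a closed oriented 3-manifold is a deformation, with parameter $t$, of the ring of functions on the $\sldeux(\C)$-character variety $X(M)$, which is recovered at $t=-1$. March\'e \cite{marche} studied this deformation at first order. He deformed the evaluation at a rigid Zariski-dense representation by means of a twisted self-linking, and for manifolds with boundary he conjectured that the first order is governed by the Reidemeister torsion. In this article we prove a relation between the skein module and the torsion which holds to all orders and for every closed manifold.

Set $t=-e^h$. If $\rho:\pi_1(M)\to\sldeux(\C)$ is Zariski-dense and $H^1(M,\ad_\rho)=0$, the evaluation at $\rho$ has a canonical deformation $L\mapsto\Phi_\rho(L;h)\in\C[[h]]$. These series are the perturbative expectation values of Wilson loops in Chern--Simons theory. They are expected to diverge in general, and each is defined using one representation only. We show that they are nevertheless tied together: there are finitely many links $L_i,L_i'$ and rational functions $c_i\in\C(t)$ such that, for all $\rho,\rho'$ as above,
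\begin{equation}\label{quad}
\sum_i c_i(t)\,\Phi_\rho(L_i;h)\,\Phi_{\rho'}(L'_i;-h)=
\begin{cases}0&\text{if }[\rho]\ne[\rho'],\\ \pm T(M,\rho)^{-1}+O(h)&\text{if }[\rho]=[\rho'].\end{cases}
\end{equation}
Here $T$ is the adjoint Reidemeister torsion. Theorem \ref{main} also covers isolated characters which are not reduced, the torsion being then replaced with a Grothendieck residue.

Quadratic relations between perturbative series were discovered experimentally by Garoufalidis and Zagier for knots \cite{gz}. They were interpreted as the self-duality of a $q$-difference equation in \cite{gw}, and have been studied on examples, see \cite{agl} and, for a closed manifold, \cite{wheeler}. On the skein side, Gunningham and Safronov \cite{gs} identified the $h$-adic completion of $\cS(M)$, with $h$ inverted, with the cohomology of a sheaf of vanishing cycles. After completion, the mere existence of a tensor satisfying \eqref{quad} is obvious. The content of our result is that it exists before completion, over $\C(t)$. The tensor that we construct depends on choices, and only its leading term is identified with a topological invariant.

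Section \ref{motiv} recalls where the question comes from and states the theorem. In Section \ref{pants} we describe the skein algebra of a surface and the skein module of a handlebody by difference operators. In Section \ref{dual} we build a Wronskian from a Hochschild class, turn it into a skein and evaluate it. The use of difference operators goes back to \cite{mp,ds}, and Proposition \ref{lift} is inspired by the duality of $q$-difference modules \cite{sabbah}.

\section{Motivations}\label{motiv}

\subsection{Witten's expansion and its mirror image}
In Witten's formula for the asymptotics of the quantum invariants of $(M,L)$, a non-degenerate flat connection $\rho$ contributes the product of a phase, of $\sqrt{T(M,\rho)}$ and of a series in the inverse of the level which should be $\Phi_\rho(L;h)$. Changing the orientation inverts the phase and changes the sign of $h$. Hence \eqref{quad} says that the contributions of the flat connections are orthonormal at leading order, and exactly orthogonal.

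For oscillatory integrals in finite dimension, statements of this kind come from Poincar\'e duality in twisted de Rham cohomology. Their local form is the higher residue pairing of K. Saito \cite{saito}. For skein modules, one would like to view $M\times[0,1]$ as a cobordism from the empty set to $M\amalg\overline M$ and obtain an element of $\cS(M)\otimes\cS(\overline M)$. This fails when $t$ is generic, as each 2-handle would contribute an infinite sum over colors. We will replace this sum with a Wronskian.

\subsection{The skein module near a character}
Let $\cS(M)$ be the Kauffman module over $\C[t^{\pm1}]$. We set $\K=\C(t)$ and $\cS_\K(M)=\cS(M)\otimes\K$. At $t=-1$ we get the ring of the character scheme $X(M)$, a knot $K$ giving the function $\chi_\rho(K)=-\tr\rho(K)$, see \cite{bullock,ps1}. For a character $\rho$, let $F^N$ be the submodule spanned by the skeins
\[(t+1)^{N-j}\,L\cup(K_1-\chi_\rho(K_1))\cup\dots\cup(K_j-\chi_\rho(K_j)),\qquad 0\le j\le N,\]
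where $L\cup K_1\cup\dots\cup K_j$ is any banded link. We define the $\C[[h]]$-module $\hS_\rho(M)=\varprojlim\cS(M)/F^N$.

Take a Heegaard splitting $M=H_0\cup\Sigma\times[0,1]\cup H_1$ of genus $g\ge2$ and put $k=3g-3$. The skein algebra $A$ of $\Sigma$ is Noetherian \cite{ps2}. We have $\cS(H_0)=A/J_0$ and $\cS(H_1)=A/J_1$ for a right ideal $J_0$ and a left ideal $J_1$, and $\cS(M)=A/(J_0+J_1)$ by the handle sliding relations. For $\overline M$ we use the same algebra, $\cS(\overline H_1)$ being a right module and $\cS(\overline H_0)$ a left module.

Suppose that $\rho$ is irreducible. Near $\rho$, the variety $X(\Sigma)$ is smooth and symplectic of dimension $2k$, and $X(H_0),X(H_1)$ are smooth Lagrangian subvarieties. Let $\gm\subset A$ be the kernel of the evaluation at $t=-1$ and $\rho$. It is generated by $t+1$ and by elements which are central modulo $t+1$. So it has the Artin--Rees property \cite[4.2.7]{mr}, and $\gm$-adic completion is exact on finitely generated modules. It follows that the completions $\hA_\rho$ and $\hS_\rho(H_i)$ have no $h$-torsion and reduce modulo $h$ to the completed local rings of $X(\Sigma)$ and $X(H_i)$.

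\begin{lemma}\label{local}
If $\rho$ is irreducible and isolated in $X(M)$, then $\hS_\rho(M)=\hA_\rho/(J_0\hA_\rho+\hA_\rho J_1)$. It is a free $\C[[h]]$-module whose reduction modulo $h$ is the local ring $\cO_\rho$ of $X(M)$.
\end{lemma}
\begin{proof}
In $A$ we have $\gm^N\subset F^N$. Conversely, take a generator of $F^N$ and move $K_1$ above the other components. Each crossing change costs a multiple of $t+1$ times smoothings which absorb $K_1$ and at most one other $K_i$ into $L$. Hence $F^N\subset\gm F^{N-1}+(t+1)F^{N-2}$, and $F^{2N}\subset\gm^N$. This gives the first assertion, finitely generated ideals of $\hA_\rho$ being closed.

Tensor a resolution of $\hS_\rho(H_0)$ by free modules of finite rank with $\hS_\rho(H_1)$. We get a complex of complete modules without $h$-torsion. Its reduction has homology only in degree $0$, equal to $\cO_\rho$, because the two Lagrangians meet in an isolated point. So its $H_0$ is free.
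\end{proof}

If $H^1(M,\ad_\rho)=0$, then $\hS_\rho(M)$ is generated by the empty link, and we define $\Phi_\rho$ by $[L]=\Phi_\rho(L;h)[\emptyset]$. For $\overline M$ the corresponding series is $\Phi_\rho(L;-h)$.

\subsection{Torsion and duality}
The torsions of $\Sigma$ and $H_i$ are volume forms $\tau_\Sigma$ and $\tau_i$ on the irreducible parts of $X(\Sigma)$ and $X(H_i)$. Up to constants, $\tau_\Sigma$ is the Liouville form and $\tau_i$ comes from the Haar form of $\sldeux(\C)^g$, see \cite{witten,hp}. Choose local equations $f_{i,1},\dots,f_{i,k}$ of $X(H_i)$ whose Hamiltonian vector fields form a frame of $TX(H_i)$ of volume $1$. For $\rho$ isolated and $\varphi\in\cO_\rho$, set
\[\res_\rho(\varphi)=\res\left[\frac{\varphi\,\tau_\Sigma}{f_{0,1},\dots,f_{0,k},f_{1,1},\dots,f_{1,k}}\right].\]
By the transformation law for residues this does not depend on the equations, and by local duality the form $\res_\rho(\varphi\psi)$ is non-degenerate \cite[Ch.~5]{gh}. We denote its inverse by $\bez_\rho\in\cO_\rho\otimes\cO_\rho$. When $H^1(M,\ad_\rho)=0$, the gluing formula for torsions gives $\res_\rho(1)=\pm T(M,\rho)$, hence $\bez_\rho=\pm T(M,\rho)^{-1}$.

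Let $\cX$ be the finite set of isolated points of $X(M)$ given by Zariski-dense representations. For instance, if $M$ is hyperbolic, it contains the lifts of the holonomy and their Galois conjugates.

\begin{theorem}\label{main}
Let $M$ be a closed connected oriented 3-manifold. There are a Heegaard splitting and an element $\Omega\in\cS_\K(M)\otimes_\K\cS_\K(\overline M)$ whose images $\Omega_{\rho,\rho'}$ in $\hS_\rho(M)\otimes\hS_{\rho'}(\overline M)[h^{-1}]$, for $\rho,\rho'\in\cX$, satisfy:
\begin{enumerate}
\item $\Omega_{\rho,\rho'}=0$ if $\rho\ne\rho'$;
\item $\Omega_{\rho,\rho}$ has no pole at $h=0$, and its value there is $\bez_\rho$.
\end{enumerate}
In particular $\Omega$ identifies $\hS_\rho(\overline M)$ with the dual of $\hS_\rho(M)$, and \eqref{quad} holds.
\end{theorem}

We assume from now on that $\cX$ is not empty. The letter $c$ in front of a formula denotes a non-zero constant. It may change from line to line, but it never depends on the character or on a choice of eigenvalues.

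\section{Pants decompositions}\label{pants}

\subsection{Difference operators}
Call a pants decomposition $Q$ of $\Sigma$ \emph{good} if every $\rho\in\cX$ is irreducible on each pair of pants and satisfies $\tr\rho(e)\ne\pm2$ for all $e\in Q$. Let $C\subset A$ be the polynomial algebra generated by the curves of $Q$. Let $\Lambda\subset\Z^Q$ be the lattice of vectors having even sum on the boundary of each pair of pants.

A \emph{branch} $p$ is a character $\rho\in\cX$ together with a root $x_e(p)$ of $x+x^{-1}=\chi_\rho(e)$ for each $e$. We write $\hA_p=\hA_\rho$. This algebra contains commuting elements $x_e$, power series in $e$, with value $x_e(p)$ and such that $x_e+x_e^{-1}=e$. Fix a finite set of branches and put $\hA=\prod_p\hA_p$. Let $\cR\subset\hA$ be the ring of rational functions of $t$ and the $x_e$ which are regular at all the points $(-1,x(p))$, and let $\cR_\K=\cR[(t+1)^{-1}]$. We say that $z\in\hA[h^{-1}]$ has \emph{weight} $\nu$ if $zx_e=t^{2\nu_e}x_ez$ for all $e$.

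A branch also determines twist deformations of $\rho$: one reglues along $e$ by the matrix $\mathrm{diag}(z_e,z_e^{-1})$ in the eigenbasis of $\rho(e)$.

\begin{lemma}\label{crossed}
\begin{enumerate}
\item Every $a\in A$ is a finite sum of elements $a_\nu\in\hA$ of weights $\nu\in\Lambda$, with $|\nu_e|\le i(a,e)$ if $a$ is a multicurve. Modulo $h$, they are the Fourier coefficients of $a$ for the twist deformations.
\item The space $\cA=\cR_\K A$ is an algebra. It is the direct sum over $\nu\in\Lambda$ of modules $\cR_\K U_\nu$, where $U_\nu$ has weight $\nu$ and is a unit of $\cA\cap\hA$.
\item The algebra $A$ is free over $C$ on each side, and $\cR_\K\otimes_CA\simeq\cA\simeq A\otimes_C\cR_\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $A$ by the vector $n\in\Lambda\cap\N^Q$ of intersection numbers with $Q$. In Dehn--Thurston coordinates, the multicurves with a given $n$ are described by one twist for each $e$, which lies in $\Z$ if $n_e>0$ and in $\N$ if $n_e=0$. Let $\theta_e$ increase this twist by one. Consider left and right multiplication by $e$ on the graded piece. If $n_e=0$, both are $\theta_e$. Otherwise only two resolutions survive, and they are $t^{n_e}\theta_e+t^{-n_e}\theta_e^{-1}$ and $t^{-n_e}\theta_e+t^{n_e}\theta_e^{-1}$. So the graded pieces, and hence $A$, are free over $C$.

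After tensoring on the left with $\cR_\K$, the graded piece splits into free modules of rank one, indexed by the $\nu$ with $|\nu_e|=n_e$. On these, right multiplication by $e$ is the scalar $t^{2\nu_e}x_e+t^{-2\nu_e}x_e^{-1}$. The difference of two such scalars is
\[(t^{2\nu_e}-t^{2\nu'_e})(x_e-t^{-2\nu_e-2\nu'_e}x_e^{-1}),\]
which is invertible in $\cR_\K$ when $\nu_e\ne\nu'_e$. Therefore $\cR_\K\otimes_CA$ is a direct sum of joint eigenspaces, one for each $\nu\in\Lambda$, each free of rank one. As $x_e$ is a power series in $e$, the image $\cA_\nu\subset\hA[h^{-1}]$ of such an eigenspace has weight $\nu$. It follows that $\cA=\bigoplus\cA_\nu$ is a graded algebra with $\cA_0=\cR_\K$.

The derivation $z\mapsto\frac1{2h}[z,\log x_e]$ preserves $\hA$ and multiplies $a_\nu$ by $\nu_e$, so $a_\nu\in\hA$. By \cite{bfk,goldman} it reduces modulo $h$ to the generator of the twist along $e$. This proves (1).

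An irreducible representation of a pair of pants is determined by its boundary traces and has centralizer $\pm1$. So the characters having the same traces as $\rho$ on $Q$ form a single free orbit of the twist torus $\homo(\Lambda,\C^*)$. This orbit is closed, so for each $\nu$ there is $a\in A$ with $a_\nu(p)\ne0$. Taking a generic linear combination, we find $U_\nu=a_\nu$ vanishing at no branch. Then $U_\nu U_{-\nu}$ belongs to $\cR_\K\cap\hA=\cR$ and vanishes at no branch, so it is a unit. This gives (2) and the first isomorphism of (3). The second one is symmetric.
\end{proof}

By (2), any element of $\cA\cap\hA$ which has a weight and vanishes at no branch is a unit.

\subsection{Handlebodies}
Write a handlebody as $H=\Sigma_0\times[0,1]$, where $\Sigma_0$ is a disc with $g$ holes, and choose a pants decomposition of $\Sigma_0$. It has $g+1$ boundary curves and $g-2$ interior curves. We get a pants decomposition $Q$ of $\Sigma=\partial H$ made of the boundary curves and of two copies $j^+,j^-$ of each interior curve $j$. We call it \emph{folded}, and we suppose that it is good.

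We only use branches with $x_{j^+}(p)=x_{j^-}(p)$. Introduce one variable $y_j$ for each of the $2g-1$ curves of $\Sigma_0$, and let $\LL=\K(y)$. Sending $x_j$, or both $x_{j^\pm}$, to $y_j$ defines a restriction $\cR_\K\to\LL$. Let $\sigma_j$ multiply these variables by $t^4$, and set
\[\mu=\prod_{j\subset\partial\Sigma_0}(x_j-x_j^{-1}).\]
Denote by $\emptyset$ the generator of the left module $\hS_\rho(H)$, and by $\bar\emptyset$ that of the right module $\hS_\rho(\overline H)$. As $j^+$ and $j^-$ are isotopic in $H$, we have $x_{j^+}\emptyset=x_{j^-}\emptyset$, and the same holds for $\bar\emptyset$. The $y_j$ are independent functions on $X(H)$ near $\rho$. Hence an element of $\cR_\K$ kills $\emptyset$ if and only if its restriction to $\LL$ vanishes.

\begin{lemma}\label{fold}
There are units $V_j\in\cA\cap\hA$ with $V_jf=\sigma_j(f)V_j$ for $f\in\cR$, such that at every branch
\[V_j\emptyset=\emptyset,\qquad\bar\emptyset\mu^{-1}V_j=\bar\emptyset\mu^{-1}.\]
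Their commutators lie in $\cR$ and restrict to $1$ in $\LL$. Modulo $h$, the functions $\log(x_{j^+}/x_{j^-})$ and $\log V_j$ are local equations of $X(H)$ whose Hamiltonian frame has volume $c\mu$.
\end{lemma}
\begin{proof}
Consider a curve crossing a curve of $Q$ twice, inside the two adjacent pairs of pants. Its twisted trace has the form $\tr(GDG'D^{-1})$ with $D=\mathrm{diag}(z,z^{-1})$. The coefficients of $z^{\pm2}$ are products of off-diagonal entries of $G$ and $G'$, which do not vanish by irreducibility. So the two components of non-zero weight of such a curve are units.

Let $j$ be interior, and let $a\subset\Sigma_0$ be such a curve for $j$, with copies $a^\pm$. We have $a^+\emptyset=a^-\emptyset$. Comparing the eigenvalues of $x_{j^+}/x_{j^-}$ gives $a^+_2\emptyset=a^-_{-2}\emptyset$. In the same way $\bar\emptyset a^+_2=\bar\emptyset a^-_{-2}$. The two elements commute with each other and with $\mu$, so $V_j=(a^-_{-2})^{-1}a^+_2$ is suitable.

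Let now $j$ be a boundary curve, and let $P\subset\Sigma_0$ be the adjacent pair of pants, with other boundary curves $j',j''$. Take the arc in $P$ from $j$ to itself which separates $j'$ from $j''$, and let $\beta\subset\Sigma$ be its double. Write $\beta=\beta_1+\beta_0+\beta_{-1}$, where $\beta_l$ has weight $2l$ along $j$. Adding $\beta$ defines an operator $B$ on $\cS(P\times[0,1])=\C[t^{\pm1}][j,j',j'']$. For a polynomial $f$ in $j$ we have
\[(Bf)\emptyset=\beta f\emptyset=\sum_l\sigma_j^l(f)\beta_l\emptyset.\]
Taking $f=1,j,j^2$ and inverting a Vandermonde matrix, we get $\beta_l\emptyset=B_l\emptyset$, where $B_l$ is a rational function of $t,x_j,j',j''$. Moreover $Bf=\sum_lB_l\sigma_j^l(f)$ for all $f$, and $B_{\pm1}$ are units of $\cR$. The reflection of $[0,1]$ identifies $\overline H$ with $H$ and preserves $\beta$. So $\bar\emptyset f\beta=\bar\emptyset(Bf)$, and the same argument gives $\bar\emptyset\beta_l=\bar\emptyset B_{-l}$. We claim that
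\begin{equation}\label{balance}
\mu B_1=\sigma_j(\mu B_{-1}).
\end{equation}
Granting this, $V_j=B_1^{-1}\beta_1$ fixes $\emptyset$, and
\[\bar\emptyset\mu^{-1}V_j=\bar\emptyset\beta_1\,\sigma_j^{-1}(\mu B_1)^{-1}=\bar\emptyset B_{-1}(\mu B_{-1})^{-1}=\bar\emptyset\mu^{-1}.\]

To prove \eqref{balance}, view $j,j',j''$ as the meridians of the edges of a planar theta graph colored by $m,m',m''$, and use the usual recoupling rules \cite[Ch.~14]{lickorish}. Let $\Theta_m$ be the value of the graph and $\Delta_m$ that of the unknot colored by $m$. Inserting $f$ multiplies $\Theta_m$ by the value $f(m)$ of $f$ at $x_j=-t^{2m+2}$. The two copies of $P$ form a four-holed sphere, which bounds a ball containing a tree $\varphi_m$ with inner color $m$. These trees are orthogonal, with square norms $\Theta_m^2/\Delta_m$. Let $G_{m,r}$ be the evaluation of $\varphi_m\cup\beta\cup\varphi_r$ in $S^3$; it is symmetric in $m$ and $r$. Letting $\beta$ act on the tree gives
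\[(Bf)(m)\,\Theta_m=\sum_rG_{m,r}\frac{\Delta_r}{\Theta_r^2}\,\Theta_rf(r).\]
Hence $\Delta_mB_1(m)=\Delta_{m+2}B_{-1}(m+2)$. For $m$ of a given parity, $\Delta_m$ is proportional to $x_j-x_j^{-1}$. As admissible colors are Zariski-dense, \eqref{balance} follows.

A commutator of the $V_j$ has weight $0$ and fixes $\emptyset$, so it restricts to $1$. Finally, the $k$ functions of the statement vanish on $X(H)$. The Hamiltonian field of $\log(x_{j^+}/x_{j^-})$ is a constant multiple of the twist of $\Sigma_0$ along $j$. The field of $\log V_j$ moves $\log y_j$ at constant speed and fixes the other $y_l$. On the other hand, by Witten's formula \cite{witten,hp}, the torsion of $X(\Sigma_0)=X(H)$ is
\[c\,\mu\bigwedge_{j\subset\partial\Sigma_0}d\log y_j\wedge\omega^{g-2},\]
where $\omega$ is the symplectic form of the leaves on which the boundary traces are fixed. The twists are the Hamiltonian fields of the $\log y_j$ for $\omega$, which gives the last assertion.
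\end{proof}

\subsection{Choosing the splitting}

\begin{lemma}\label{choice}
There are a Heegaard splitting and folded decompositions $Q_0,Q_1$ associated with $H_0,H_1$ such that:
\begin{enumerate}
\item $Q_0$ and $Q_1$ are good;
\item the traces of the curves of $Q_0$ separate the points of $\cX$;
\item the $2k$ traces of the curves of $Q_0$ and $Q_1$ are local coordinates on $X(\Sigma)$ at each $\rho\in\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any basis $\gamma_1,\dots,\gamma_g$ of $\pi_1(H_i)$ comes from a product structure $\Sigma_0\times[0,1]$ in which the $\gamma_l$ go around the holes. We take the curves $\gamma_1\cdots\gamma_l$ as pants decomposition. By stabilizations and Nielsen moves we can add to the basis elements with arbitrary images in $\pi_1(M)$. So we can assume the following for both handlebodies.
\begin{itemize}
\item[(a)] Any $g-2$ of the $\gamma_l$ generate a group whose image by each $\rho\in\cX$ is Zariski-dense.
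\item[(b)] The traces of the $\gamma_l$ separate $\cX$, and their differentials span the dual of each $H^1(M,\ad_\rho)$.
\end{itemize}
Take a linear representation of $\pi_1(M)$ containing the $\rho\in\cX$ and their extensions by cocycles. In this representation (a) and (b) are Zariski-open conditions; for (a), recall that a subgroup of $\sldeux(\C)$ is dense if and only if it acts irreducibly on $\sym^6\C^2$. For $l=1,\dots,g$ in turn, replace $\gamma_l$ with $\gamma_l\gamma$, where $\gamma$ lies in the group generated by the other elements and is generic in the identity component of its Zariski closure. This preserves the open conditions already satisfied. The identity component maps onto $\sldeux(\C)$ under each $\rho$. So we can also arrange that $\gamma_l$ and $\gamma_1\cdots\gamma_l$ have traces different from $\pm2$ and, for $l\geq2$, generate an irreducible representation. This gives (1) and (2).

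To obtain (3) we apply Dehn twists along discs of $H_i$, which do not affect the above. Fix $\rho\in\cX$. In $T=H^1(\Sigma,\ad_\rho)$, consider the Lagrangian subspaces $L_i=H^1(H_i,\ad_\rho)$ and $F_i$, the common kernel of the differentials of the traces of $Q_i$. We want $F_0\cap F_1=0$. The twist along a disc $D\subset H_i$ acts trivially on $L_i$ and $T/L_i$. It is thus given by a quadratic form on $T/L_i$, which by the Picard--Lefschetz formula is a multiple of $v\mapsto\tr v(\partial D)^2$.

These forms span all quadratic forms. Indeed, let $\xi_l\in\liedeux(\C)$ be the values of $v$ on the boundaries of the discs dual to the basis. They determine $v$ modulo $L_i$, and satisfy $\sum(\ad\rho(\gamma_l)-1)\xi_l=0$. Band sums of two of these discs give the forms $\tr(\xi_l\ad\rho(\gamma)\xi_{l'})$, where, up to fixed factors, $\gamma$ is any word in the other generators. By (a) and Burnside's theorem, we get all products of a coordinate of $\xi_l$ with one of $\xi_{l'}$. By the relation, the two off-diagonal coordinates of $\xi_l$ in an eigenbasis of $\rho(\gamma_l)$ are linear functions of the other $\xi_{l'}$. Only the square of the diagonal coordinate is missing, and it is provided by $\tr\xi_l^2$.

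Put $K_i=F_i\cap L_i$. The orbit of $F_i$ under all quadratic forms consists of the Lagrangians $F$ with $F\cap L_i=K_i$. It is dense among the Lagrangians containing $K_i$. As $L_0\cap L_1=H^1(M,\ad_\rho)$, condition (b) gives $K_0\cap K_1=0$. So there are transverse Lagrangians containing $K_0$ and $K_1$ respectively. Choose finitely many discs whose forms span for every $\rho\in\cX$. Transversality at $\rho$ is then the non-vanishing of a non-zero polynomial in the exponents of the twists, and suitable integers work for all $\rho$.
\end{proof}

\section{The duality}\label{dual}

Fix the data of Lemma \ref{choice}. We apply Lemma \ref{fold} to $\overline H_0$ and to $H_1$, and we add an index $i\in\{0,1\}$ to $C,\cR,\cA,\LL,\mu$. We number the variables of both sides together as $y_1,\dots,y_n$, with $n=4g-2$, and set $\F=\K(y_1,\dots,y_n)$. From now on a branch means a branch for both sides. There are $2^n$ of them above each $\rho$, and distinct branches give distinct points $y(p)\in(\C^*)^n$.

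\subsection{A Wronskian}
Define two vector spaces over $\F$ by
\[\cV=\F\otimes(\cA_0\otimes_A\cA_1),\qquad\overline\cV=\F\otimes(\cA_1\otimes_A\cA_0),\]
where the outer tensor products are taken over $\cR_0\otimes\cR_1$, acting on the two ends. Both are spanned by the image of $A$. We define an operator $Y_j$ on each. It acts by $\sigma_j$ on $\F$, and multiplies by $V_j$ on the left or by $V_j^{-1}$ on the right, according to the end where $V_j$ lives. By Lemma \ref{fold} the $Y_j$ commute. So $\cV$ and $\overline\cV$ are modules over the quantum torus $\cT$, generated over $\K$ by the $y_j^{\pm1}$ and $Y_j^{\pm1}$, with $Y_jy_j=t^4y_jY_j$ and all other pairs commuting.

These modules have a local model at each branch $p$. Let $\widehat\cV_p$ be the quotient of $\hA_p$ by the left multiplications by $x_{j^+}-x_{j^-}$ for $Q_0$, and by the corresponding right multiplications for $Q_1$. Write $y_j=y_j(p)e^{u_j}$. By Lemma \ref{choice}(3), the class of $1$ is a basis of $\widehat\cV_p$ over $\C[[u,h]]$, and we identify these two modules. Modulo $h$ we get the functions on the smooth germ $Z_p\subset X(\Sigma)$ defined by the equations $x_{j^+}=x_{j^-}$. The $Y_j$ act on $\widehat\cV_p$ by the same formulas. Modulo $h$, $Y_j$ is the multiplication by the function $\kappa_j=V_j^{\pm1}|_{Z_p}$.

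Multiplication in $\hA_p$ defines an $\F$-linear map from $\cV$ to the fraction field of $\C[[u,h]]$, commuting with the $Y_j$. Everything holds for $\overline\cV$ as well, with $\kappa_j^{-1}$ in place of $\kappa_j$. Taking the product of the two maps, we can speak of the value at $p$ of an element of $\cV\otimes_\F\overline\cV$.

\begin{proposition}\label{wronskian}
There is an element $W\in\cV\otimes_\F\overline\cV$, fixed by all the $Y_j\otimes Y_j$, whose value $w$ at any branch lies in $\C[[u,h]]$ and satisfies
\[w\equiv c\det\big(\{\log x_e,\log x_{e'}\}\big)_{e\in Q_0,\,e'\in Q_1}\pmod h.\]
\end{proposition}
\begin{proof}
Hochschild homology is taken over $\K$. Set
\[E=A\otimes_{C_1}\LL_1=\cA_1\otimes_{\cR_1}\LL_1,\qquad\overline E=\LL_1\otimes_{C_1}A=\LL_1\otimes_{\cR_1}\cA_1.\]
Then $\mathcal B=E\otimes_{\LL_1}\overline E$ is a bimodule over $\cA_1$, hence over $A$. The element $b=1\otimes1$ commutes with the curves $e_1,\dots,e_k$ of $Q_1$. Writing $y_e\in\LL_1$ for the restriction of $x_e$, we get a Hochschild cycle
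\[\varpi=\prod_{e\in Q_1}(y_e-y_e^{-1})^{-1}\sum_{\pi\in S_k}\sgn(\pi)\,b\otimes e_{\pi(1)}\otimes\dots\otimes e_{\pi(k)}.\]

We first show that its class in $HH_k(A,\mathcal B)$ is fixed by $Y_j\otimes Y_j$ when $j$ belongs to the side $1$. As $A$ and $\cA_1$ are free over $C_1$ and $\cR_{1,\K}$, we have
\[HH_k(A,\mathcal B)=\tor_k^{C_1\otimes\LL_1}(\overline E,\LL_1),\qquad HH_k(\cA_1,\mathcal B)=\tor_k^{\cR_1\otimes\LL_1}(\overline E,\LL_1).\]
Now $\overline E$ is a sum of lines indexed by $\nu\in\Lambda$, on which $e$ acts by $t^{-2\nu_e}y_e+t^{2\nu_e}y_e^{-1}$. In both cases only $\nu=0$ contributes. So the natural map between the two groups is an isomorphism of lines. It sends $\varpi$ to the class of
\[\prod_ey_e^{-1}\sum_\pi\sgn(\pi)\,b\otimes x_{e_{\pi(1)}}\otimes\dots\otimes x_{e_{\pi(k)}}.\]
The operator $Y_j\otimes Y_j$ replaces $b$ with $V_j^{-1}bV_j$ and applies $\sigma_j$ to the factor $\prod y_e^{-1}$. Conjugation by $V_j$ acts trivially on $HH_k(\cA_1,\mathcal B)$. It restores $b$ and applies $\sigma_j$ to the $x_e$. The powers of $t$ cancel, which proves the invariance.

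Push $\varpi$ to $HH_k(\cA_0,\mathcal B')$, where $\mathcal B'=\cA_0\otimes_A\mathcal B\otimes_A\cA_0$. Let $\Lambda$ now be the lattice of $Q_0$. It acts on $D=\mathcal B'/[\cR_0,\mathcal B']$ by conjugation by the $U_\nu$. For $a_l\in\cA_0$ of weight $\nu_l$, the formula
\[b'\otimes a_1\otimes\dots\otimes a_k\longmapsto[\nu_1|\dots|\nu_k]\otimes b'a_1\cdots a_k\]
defines a chain map from the Hochschild complex to the bar complex of $\Lambda$ with coefficients in $D$. As $\Lambda\simeq\Z^k$, we have $H_k(\Lambda,D)=D^\Lambda$. Let $W$ be the image of $\varpi$ under
\[HH_k(\cA_0,\mathcal B')\to D^\Lambda\to\cV\otimes_\F\overline\cV.\]
It is fixed by the operators of the side $0$ because these are conjugations, and by those of the side $1$ by naturality.

The isomorphism $H_k(\Lambda,D)\simeq D^\Lambda$ is induced by a chain map from the bar resolution to the Koszul resolution. This map sends $[\nu_1|\dots|\nu_k]$ to an element of $\Z[\Lambda]$. After augmentation and antisymmetrization, this element becomes the determinant of the $\nu_l$ in a basis of $\Lambda$. So $w$ is a finite sum of terms built from the weight components $(e_l)_\nu$ and the $U_\nu^{\pm1}$, all of which lie in $\hA$. This shows that $w\in\C[[u,h]]$. Modulo $h$ conjugation acts trivially, and
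\[w\equiv c\prod_{e\in Q_1}(y_e-y_e^{-1})^{-1}\sum_{\nu_1,\dots,\nu_k}\det(\nu_1,\dots,\nu_k)\prod_l(e_l)_{\nu_l}.\]
We conclude by observing that $\sum_\nu\nu_e(e_l)_\nu=c\{\log x_e,e_l\}$ and $de_l=(x_{e_l}-x_{e_l}^{-1})\,d\log x_{e_l}$.
\end{proof}

\subsection{From the Wronskian to a skein}
The element $W$ has denominators in the $y_j$, which have no meaning in the skein module. We remove them using its invariance.

Let $\cN\subset\cV$ be the $\cT$-submodule generated by $\mu_0A$, and let $\overline\cN\subset\overline\cV$ be the one generated by $\mu_1A$. On $\cN\otimes_\K\overline\cN$ we have $2n$ commuting operators
\[\xi_j=y_j\otimes y_j^{-1}-1,\qquad\eta_j=Y_j\otimes Y_j-1.\]
Their Koszul complex computes $\tor^\cT_*(\overline\cN,\cN)$, where $\overline\cN$ is made into a right module by the anti-automorphism which fixes $y_j$ and inverts $Y_j$. For a chain $z$ of degree $n$, we denote by $z_\xi$ and $z_\eta$ its coefficients on $\xi_1\wedge\dots\wedge\xi_n$ and $\eta_1\wedge\dots\wedge\eta_n$.

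We will use the following standard fact several times. If the $\xi_j$ form a regular sequence on a module, then $z\mapsto z_\eta$ identifies the $n$-th Koszul homology with the common kernel of the $\eta_j$ in the quotient by the $\xi_j$.

\begin{proposition}\label{lift}
There is a Koszul $n$-cycle $z$ with coefficients in $\cN\otimes_\K\overline\cN$ such that $z_\eta$ maps to $W$.
\end{proposition}
\begin{proof}
As $\cV$ is flat over $\K[y^{\pm1}]$, the $\xi_j$ form a regular sequence on $\cV\otimes_\K\overline\cN$, with quotient $\cV\otimes_\F\overline\cV$. So $W$ defines a class in $\tor_n^\cT(\overline\cN,\cV)$. It suffices to prove that $\tor_n^\cT(\overline\cN,\cV/\cN)=0$.

The module $\cV/\cN$ is torsion over $\K[y^{\pm1}]$. Let $G$ be a finitely generated submodule of it. As $t$ is not a root of unity, the Noetherian ring $\cT$ has global dimension $n$, see \cite{mcp,brookes}. A resolution of $G$ of length $n$ by finitely generated projective modules gives
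\[\tor_n^\cT(\overline\cN,G)=\homo_\cT(\ext^n_\cT(G,\cT),\overline\cN).\]
The non-zero elements of $\K[y^{\pm1}]$ form an Ore set, and $\ext$ commutes with this localization. Hence $\ext^n_\cT(G,\cT)$ is torsion. As $\overline\cN$ is torsion-free, the right hand side vanishes. We conclude by taking the limit over $G$.
\end{proof}

For a branch $p$ above $\rho$, Lemma \ref{local} allows us to define a map
\[\Psi_p:\widehat\cV_p\to\hS_\rho(M),\qquad v\mapsto[\mu_0^{-1}v].\]
We define $\overline\Psi_p$ for $\overline M$ in the same way, with $\mu_1$. Lemma \ref{fold} says exactly that
\begin{equation}\label{inv}
\Psi_p\circ Y_j=\Psi_p,\qquad\overline\Psi_p\circ Y_j=\overline\Psi_p\qquad\text{for all }j.
\end{equation}
The module $\cN$ maps to $\widehat\cV_p[h^{-1}]$, so $\Psi_p$ is defined on it.

Any $v\in\cN$ is a $\K$-linear combination of elements $Y^\beta y^\alpha\mu_0a$ with $a\in A$. Choose such an expression. Delete $Y^\beta$ and $\mu_0$, and replace $y^\alpha$ with $\prod_j(y_j^{\alpha_j}+y_j^{-\alpha_j})$. Each factor is a Chebyshev polynomial in a curve of $Q_0$ or $Q_1$, which we stack on the corresponding side of $a$. We get a skein $[v]\in\cS_\K(M)$. By \eqref{inv}, its image in $\hS_\rho(M)[h^{-1}]$ is $\sum_p\Psi_p(v)$, the sum being over the branches above $\rho$.

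The same applies to $\overline\cN$. Write $z_\xi=\sum v_i\otimes\bar v_i$ and set $\Omega=\sum[v_i]\otimes[\bar v_i]$. Then
\begin{equation}\label{sum}
\Omega_{\rho,\rho'}=\sum_{p\text{ above }\rho}\ \sum_{p'\text{ above }\rho'}(\Psi_p\otimes\overline\Psi_{p'})(z_\xi).
\end{equation}

\subsection{Evaluation at two characters}
\begin{proof}[Proof of Theorem \ref{main}]
Fix two branches $p,p'$. The completed tensor product of the local models of $\cV$ at $p$ and of $\overline\cV$ at $p'$ is $\cH=\C[[u,u',h]]$. The operators $\xi_j,\eta_j$ act on it, and $z$ gives a Koszul cycle with coefficients in $\cH[h^{-1}]$. The map $\Psi=\Psi_p\otimes\overline\Psi_{p'}$ extends to $\cH$ by continuity. Adding a boundary to $z$ changes $z_\xi$ by an element of $\sum\eta_j\cH[h^{-1}]$, and $\Psi\circ\eta_j=0$ by \eqref{inv}. So $\Psi(z_\xi)$ depends only on the homology class of $z$.

If $p\ne p'$, then $y_j(p)\ne y_j(p')$ for some $j$, and $\xi_j$ is invertible on $\cH$. The Koszul complex is acyclic, so $\Psi(z_\xi)=0$. By \eqref{sum}, this proves (1).

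Suppose now that $p=p'$. The $\xi_j=e^{u_j-u_j'}-1$ form a regular sequence on $\cH[h^{-1}]$, on $\cH$ and on $\cH/h\cH$. In each case a homology class of degree $n$ is determined by the restriction of $z_\eta$ to $u=u'$. For our cycle this restriction is $w$, which has no pole. So we may replace $z$ with a homologous cycle with coefficients in $\cH$, and reduce it modulo $h$. Then
\[\eta_j=\frac{\kappa_j(u)}{\kappa_j(u')}-1=\sum_l\alpha_{jl}(u,u')\,\xi_l\]
for some series $\alpha_{jl}$. Let $\mathbf e_j$ and $\mathbf x_l$ be the exterior generators associated with $\eta_j$ and $\xi_l$. The reduction of $z$ is homologous to the cycle $w\bigwedge_j(\mathbf e_j-\sum_l\alpha_{jl}\mathbf x_l)$, because both have the same $\eta$-component on the diagonal. Therefore
\begin{equation}\label{value}
\Psi(z_\xi)\equiv(-1)^n\frac{w(u)\det\alpha(u,u')}{\mu_0(u)\mu_1(u')}\quad\text{in }\cO_\rho\otimes\cO_\rho,
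\end{equation}
where $\cO_\rho=\C[[u]]/(\kappa_1-1,\dots,\kappa_n-1)$ by Lemma \ref{fold}.

In $\cO_\rho\otimes\cO_\rho$, the determinant $\det\alpha$ is the Bezoutian of the equations $\kappa_j-1$ in the coordinates $u$. By \cite{ss}, it is killed by the ideal of the diagonal, and it is the inverse of the residue form associated with $du=du_1\wedge\dots\wedge du_n$ and these equations. The function $w$ is invertible by Lemma \ref{choice}(3). So, up to a constant, \eqref{value} is the inverse of the form given by
\[\varphi\longmapsto\res\left[\frac{\varphi\,\mu_0\mu_1\,w^{-1}du}{\log V_1,\dots,\log V_n}\right].\]
The traces of $Q_0$ Poisson commute, so Proposition \ref{wronskian} gives, along $Z_p$,
\[c\,w\,\tau_\Sigma=\bigwedge_{e\in Q_0}d\log x_e\wedge\bigwedge_{e\in Q_1}d\log x_e=\pm\bigwedge_{j\text{ interior}}d\log\frac{x_{j^+}}{x_{j^-}}\wedge du.\]
Hence this residue on $Z_p$ is $c$ times the residue on $X(\Sigma)$ of $\varphi\mu_0\mu_1\tau_\Sigma$ with respect to all the equations $\log(x_{j^+}/x_{j^-})$ and $\log V_j$. By the last assertion of Lemma \ref{fold}, it equals $c\res_\rho(\varphi)$.

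Thus each of the $2^n$ branches above $\rho$ contributes the same element $c\bez_\rho$ to \eqref{sum} modulo $h$, with $c$ independent of $\rho$. Dividing $\Omega$ by $2^nc$ proves (2).
\end{proof}

\subsection{Applications}
Let $\cY$ be a subset of $\cX$ and put $d=\sum_{\rho\in\cY}\dim\cO_\rho$. Let $\cS_\cY(M)$ be the image of $\cS_\K(M)$ in $\bigoplus_{\rho\in\cY}\hS_\rho(M)[h^{-1}]$. It spans this sum over $\C((h))$, so its dimension over $\K$ is at least $d$. Equality means that the perturbative expansions at the characters of $\cY$ span a space of linear forms which is defined over $\K$. In that case the duality takes its familiar form.

\begin{proposition}\label{appl}
Suppose that $\dim_\K\cS_\cY(M)=d$.
\begin{enumerate}
\item There is a perfect pairing $\cS_\cY(M)\times\cS_\cY(\overline M)\to\C(t)$. For two links, $\langle L,L'\rangle$ is regular at $t=-1$, with value $\sum_{\rho\in\cY}\res_\rho(\chi(L)\chi(L'))$.
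\item If moreover $H^1(M,\ad_\rho)=0$ for all $\rho\in\cY$, there are series $T_\rho(h)=\pm T(M,\rho)+O(h)$ such that
\[\sum_{\rho\in\cY}T_\rho(h)\,\Phi_\rho(L;h)\,\Phi_\rho(L';-h)\]
is a rational function of $t$ for all links $L,L'$.
\item The projection $\cS_\K(M)\to\cS_\cY(M)$ has a $\K$-linear section whose image vanishes at every character of $\cX\setminus\cY$.
\end{enumerate}
\end{proposition}
\begin{proof}
The hypothesis also holds for $\overline M$, whose skein module is obtained by changing $t$ into $t^{-1}$. After extending scalars to $\C((h))$, the image of $\Omega$ in $\cS_\cY(M)\otimes\cS_\cY(\overline M)$ becomes $\sum_{\rho\in\cY}\Omega_{\rho,\rho}$, which is non-degenerate. Its inverse is the pairing of (1). In case (2) we take $T_\rho=\Omega_{\rho,\rho}^{-1}$. For (3), contract $\Omega$ with the linear forms on $\cS_\cY(\overline M)$. The resulting subspace of $\cS_\K(M)$ maps isomorphically onto $\cS_\cY(M)$, and it vanishes on $\cX\setminus\cY$ by Theorem \ref{main}(1).
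\end{proof}

The third point says that a rational family of Zariski-dense characters always splits off from the other ones. This contrasts with the trivial connection, which enters the matrices of \cite{gz} in a block triangular way. Our method says nothing about reducible characters, since no pants decomposition is good for them, and we have not treated components of positive dimension. We end with the question of canonicity.

\begin{question}
Can $\Omega$ be normalized so that the series $\Omega_{\rho,\rho}$ are topological invariants? At a rigid character, one expects $\Omega_{\rho,\rho}^{-1}$ to be the product of the perturbative Chern--Simons invariants of $M$ and $\overline M$ at $\rho$.
\end{question}

\begin{thebibliography}{99}
\bibitem{agl} N. An, S. Garoufalidis and S. Y. Li, \emph{Algebraic aspects of holomorphic quantum modular forms}, arXiv:2403.02880.
\bibitem{brookes} C. J. B. Brookes, \emph{Crossed products and finitely presented groups}, J. Group Theory 3 (2000).
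\bibitem{bullock} D. Bullock, \emph{Rings of $\sldeux(\C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. 72 (1997).
\bibitem{bfk} D. Bullock, C. Frohman and J. Kania-Bartoszy\'nska, \emph{Understanding the Kauffman bracket skein module}, J. Knot Theory Ramifications 8 (1999).
\bibitem{ds} R. Detcherry and R. Santharoubane, \emph{An embedding of skein algebras of surfaces into localized quantum tori from Dehn--Thurston coordinates}, Geom. Topol. 29 (2025).
\bibitem{gw} S. Garoufalidis and C. Wheeler, \emph{Modular $q$-holonomic modules}, arXiv:2203.17029.
\bibitem{gz} S. Garoufalidis and D. Zagier, \emph{Knots, perturbative series and quantum modularity}, arXiv:2111.06645.
\bibitem{goldman} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).
\bibitem{gh} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.
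\bibitem{gs} S. Gunningham and P. Safronov, \emph{Skein modules via perverse sheaves}, arXiv:2612.40928.
\bibitem{hp} M. Heusener and J. Porti, \emph{Holomorphic volume forms on representation varieties of surfaces with boundary}, Ann. H. Lebesgue 3 (2020).
\bibitem{lickorish} W. B. R. Lickorish, \emph{An introduction to knot theory}, Springer, 1997.
\bibitem{marche} J. March\'e, \emph{The Kauffman skein module at first order}, arXiv preprint, 2015.
\bibitem{mp} J. March\'e and T. Paul, \emph{Toeplitz operators in TQFT via skein theory}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{mcp} J. C. McConnell and J. J. Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. 38 (1988).
\bibitem{mr} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.
\bibitem{ps1} J. Przytycki and A. Sikora, \emph{On skein algebras and $Sl_2(\C)$-character varieties}, Topology 39 (2000).
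\bibitem{ps2} J. Przytycki and A. Sikora, \emph{Skein algebras of surfaces}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{sabbah} C. Sabbah, \emph{Syst\`emes holonomes d'\'equations aux $q$-diff\'erences}, in $D$-modules and microlocal geometry, de Gruyter, 1993.
\bibitem{saito} K. Saito, \emph{The higher residue pairings $K_F^{(k)}$ for a family of hypersurface singular points}, Proc. Sympos. Pure Math. 40 (1983).
\bibitem{ss} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975).
\bibitem{wheeler} C. Wheeler, \emph{Quantum modularity for a closed hyperbolic 3-manifold}, arXiv:2308.03265.
\bibitem{witten} E. Witten, \emph{On quantum gauge theories in two dimensions}, Comm. Math. Phys. 141 (1991).
\end{thebibliography}

\end{document}
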